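\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}

\DeclareMathOperator{\rep}{rep}

\begin{document}

\title{On flat bundles and homologically toroidal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a homologically toroidal group, for instance a pure
braid group.  By a theorem of Adem, Cohen, and Cohen, the bundle over
$B\Gamma$ defined by a unitary representation is always trivial, and
the bundle defined by an orthogonal representation is trivial exactly
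when $w_1$ and $w_2$ vanish.  A short proof of this theorem is given,
with no use of stabilization or $K$-theory.  Over a torus, it rests on
the fact that three lines in a plane cannot be mutually perpendicular.
The general case follows by extending a frame one skeleton at a time.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism $g$ from a discrete group $\Gamma$ to $U(n)$ or $O(n)$
determines a complex or real $n$-plane bundle $\xi_g$ over $B\Gamma$,
and hence a map from $B\Gamma$ to $BU$ or $BO$.  As $g$ and $n$ vary,
these maps generate subgroups $KU^0_{\rep}(B\Gamma)$ and
$KO^0_{\rep}(B\Gamma)$ of reduced $K$-theory.  This note concerns the
triviality of $\xi_g$ for a class of groups introduced by A.~Adem,
D.~Cohen, and F.~R.~Cohen \cite{ACC}.

\begin{defin}\label{def:toroidal}
A $CW$-complex $X$ is \emph{homologically toroidal} if, for some finite
bouquet $\T$ of finite dimensional tori and some map $f:\T\to X$, the
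homomorphism $f_*:H_*(\T;\Z)\to H_*(X;\Z)$ is split surjective.  A
group $\Gamma$ is \emph{homologically toroidal} if $B\Gamma$ is.
\end{defin}

Such bouquets are the classifying spaces of finite free products of
groups $\Z^m$, so this agrees with the definition by homomorphisms in
\cite{ACC}.  Among the examples are the fundamental groups of
aspherical complements of complex hyperplane arrangements, and in
particular the pure braid groups.  The result to be proved is the main
theorem of that paper.

\begin{thm}[{\cite[Theorem 1.3]{ACC}}]\label{thm:main}
Suppose that the group $\Gamma$ is homologically toroidal.
\begin{enumerate}
\item For every homomorphism $g:\Gamma\to U(n)$, the bundle $\xi_g$ is
trivial.  In particular, the associated map $B\Gamma\to BU$ is
null-homotopic, and $KU^0_{\rep}(B\Gamma)=0$.

\item For every homomorphism $g:\Gamma\to O(n)$, the following are
equivalent:
\begin{enumerate}
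\item the bundle $\xi_g$ is trivial;
\item the associated map $B\Gamma\to BO$ is null-homotopic;
\item the Stiefel-Whitney classes $w_1(\xi_g)$ and $w_2(\xi_g)$ vanish;
\item $g$ lifts to a homomorphism $\Gamma\to Spin(n)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The following consequence is also due to \cite{ACC}.

\begin{cor}\label{cor:KO}
If $\Gamma$ is homologically toroidal, then $KO^0_{\rep}(B\Gamma)$ is
annihilated by $2$, and its elements are determined by $w_1$ and $w_2$.
\end{cor}

The plan of the proof is that of \cite{ACC}: treat a torus first, and
then pass from $\T$ to $X$.  The simplification is in how each of these
two steps is carried out.

The result for a torus goes back to Auslander and Szczarba
\cite[Theorems 3.2 and 3.3]{AS}, who show that flat real bundles over a
torus are sums of line bundles, and are determined in each rank by
$w_1$ and $w_2$.  (Their results are quoted from Chirvasitu \cite{Ch},
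who also records the complex case; no comparison with their original
proof is attempted here.)  The treatment in \cite[Section 3]{ACC}
proceeds by deforming representations and reducing a matrix of
Stiefel-Whitney coefficients.  In Section~\ref{sec:torus}, one explicit
formula puts a complex structure on every orientable sum of an even
number of line bundles.  Twisting by the M\"obius bundle does not
change a complex bundle, and so the circle factors of the torus can be
removed one at a time.

For the second step, \cite[Lemmas 2.4 and 4.2]{ACC} decompose
$\Sigma X$ into spheres, split the mapping cone of $f$ off $\Sigma\T$
after showing that it is simply connected, and apply the Barratt-Puppe
sequence.  In Section~\ref{sec:extension}, a frame given on $\T$ is
extended directly, and is corrected along the way by products of maps
to the structure group.  No homotopy group has to be known, and no
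condition on $\pi_1(f)$ or on the dimension of $X$ enters.

Only textbook facts on vector bundles, Stiefel-Whitney classes
\cite{MS}, Spin structures \cite{LM}, and the obstruction cocycle
\cite{St} are assumed.  No result of \cite{ACC} or \cite{AS} is used.
The last section points out that the argument applies to
representations in the general linear groups as well.

\section{On sums of line bundles over a torus}\label{sec:torus}

Throughout this section, $T=\R^m/\Z^m$.  Recall that real line bundles
are classified by $w_1$, that each arises from a character of the
fundamental group with values $\pm1$, and that
$w_1(L\otimes L')=w_1(L)+w_1(L')$.  The first lemma is standard.

\begin{lem}\label{lem:characters}
The bundle over $T$ given by a unitary representation of $\Z^m$ is
trivial.  In particular, $L\otimes\C$ is trivial for every real line
bundle $L$ over $T$.  The bundle given by an orthogonal representation
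of $\Z^m$ is a sum of real line bundles.
\end{lem}

\begin{proof}
A unitary representation is a sum of characters
$\gamma\mapsto e^{i\theta\cdot\gamma}$ with $\theta\in\R^m$.  The
equivariant function $x\mapsto e^{i\theta\cdot x}$ on $\R^m$ is a
nowhere zero section of the corresponding line bundle.  An orthogonal
representation is a sum of one-dimensional representations and of
planes on which $\Z^m$ acts through $SO(2)=U(1)$.  Each such plane
gives a sum of two trivial real line bundles.
\end{proof}

The next lemma is the main point.

\begin{lem}\label{lem:complex}
Let $B$ be a sum of an even number of real line bundles over $T$.  If
$w_1(B)=0$, then $B$ admits a complex structure.
\end{lem}

\begin{proof}
Let $L_1,L_2,L_3$ be any real line bundles over $T$.  By
Lemma~\ref{lem:characters}, the inclusion $L_j\subset L_j\otimes\C$
realizes each of them as a subbundle of $T\times\R^2$.  Using the inner
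product of $\R^2$, define a bundle map
\begin{align*}
L_1\otimes L_2\otimes L_3&\longrightarrow L_1\oplus L_2\oplus L_3,\\
x\otimes y\otimes z&\longmapsto
\bigl(\langle y,z\rangle x,\ \langle x,z\rangle y,\
\langle x,y\rangle z\bigr).
\end{align*}
This map is injective on each fibre, since three non-zero vectors in
$\R^2$ cannot be mutually perpendicular.  Its source and target have
the same $w_1$.  So a complement to its image is an orientable plane
bundle, and hence carries a complex structure.

Thus three real line bundles may be exchanged for one real line bundle
and one complex line bundle.  If $B\neq0$, repeated exchanges give
$B\cong L\oplus L'\oplus V$, where $L,L'$ are real line bundles and $V$
is complex.  Since $w_1(B)=0$, it follows that $L\cong L'$, and
$L\oplus L'\cong L\otimes\C$ is complex too.
\end{proof}

\begin{prop}\label{prop:torus}
Let $\xi$ be a sum of real line bundles over $T$.  If $w_1(\xi)=0$ and
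$w_2(\xi)=0$, then $\xi$ is trivial.
\end{prop}

\begin{proof}
Use induction on $m$, starting from a point.  For $m\ge1$, write
$T=T'\times S^1$.  Let $\lambda$ be the pull-back to $T$ of the
M\"obius bundle over $S^1$, and put $t=w_1(\lambda)$.  In mod-$2$
cohomology, $t^2=0$ and $H^*(T)=H^*(T')\oplus H^*(T')\,t$.  Sorting the
summands of $\xi$ by the coefficient of $t$ in their $w_1$ gives
\[
\xi\cong A\oplus(B\otimes\lambda),
\]
where $A$ and $B$ are sums of line bundles pulled back from $T'$.  If
$B$ has rank $b$, the Whitney formula yields
\begin{align*}
w_1(\xi)&=w_1(A\oplus B)+b\,t,\\
w_2(\xi)&=w_2(A\oplus B)+\bigl(b\,w_1(A)+(b-1)\,w_1(B)\bigr)\,t.
\end{align*}
All four terms on the right must vanish.  So $A\oplus B$ is trivial by
induction, $b$ is even, and $w_1(B)=0$.  Now $B$ is complex by
Lemma~\ref{lem:complex}, and Lemma~\ref{lem:characters} gives
\[
B\otimes_{\R}\lambda\cong B\otimes_{\C}(\C\otimes_{\R}\lambda)\cong B.
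\]
Hence $\xi\cong A\oplus B$ is trivial.
\end{proof}

\begin{exm}
Let $\xi$ be the sum of the seven non-trivial real line bundles over
the $3$-torus, a bundle which appears in work of Witten \cite{Wi} on
commuting triples in $Spin(7)$.  The classes $w_1(\xi)$ and $w_2(\xi)$
are invariant under $GL(3,\Z/2\Z)$, and so are zero.  Thus $\xi$ is
trivial, although no two of its summands are isomorphic.  Cancellation
of equal summands, the operation used in \cite[Proposition 3.4]{ACC},
therefore has to be supplemented by an isomorphism which mixes the
summands.  Lemma~\ref{lem:complex} supplies one.
\end{exm}

\section{Bundles over homologically toroidal spaces}
\label{sec:extension}

In this section, triviality is transferred from $\T$ to $X$, and
Theorem~\ref{thm:main} and Corollary~\ref{cor:KO} are deduced.

First recall the obstruction cocycle \cite[\S\S32--33]{St}.  Let $P$ be
a principal bundle over a $CW$-complex $X$ whose group $G$ is a
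connected Lie group.  A section $s$ of $P$ over the skeleton $X^k$,
$k\ge1$, determines a cellular cocycle $c(s)\in C^{k+1}(X;\pi_kG)$,
which vanishes on a $(k+1)$-cell precisely when $s$ extends over that
cell.  The coefficients are untwisted because $G$ is connected.  A map
$u:X^k\to G$ which equals $1$ on $X^{k-1}$ assigns an element of
$\pi_kG$ to each $k$-cell, and so gives a cochain
$[u]\in C^k(X;\pi_kG)$.  Since the pointwise product in $G$ induces the
sum in $\pi_kG$,
\begin{equation}\label{eq:difference}
c(s\cdot u)=c(s)+\delta[u].
\end{equation}

\begin{lem}\label{lem:extension}
Let $f:\T\to X$ be as in Definition~\ref{def:toroidal}, and let $P$ be
a principal $G$-bundle over $X$, where $G$ is a connected Lie group.
If $f^*P$ has a section, then so does $P$.
\end{lem}

\begin{proof}
The integral homology of $X$ is a summand of that of $\T$, so is free.
By the universal coefficient theorem, $f^*$ is injective on cohomology
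with any constant coefficients.  Give each torus its standard product
cell structure, make $f$ cellular, and replace $X$ by the mapping
cylinder.  Then $\T$ is a subcomplex of $X$.  Since $G$ is connected,
the given section over $\T$ extends over $\T\cup X^1$.

Suppose that $s$ is a section over $\T\cup X^k$ with $k\ge1$.  The
cocycle $c(s)$ vanishes on $\T$, so injectivity gives $c(s)=-\delta d$
for some $d\in C^k(X;\pi_kG)$.  For each $k$-cell $e$, with closure
$\bar e$ and boundary $\partial e$, choose a map
$u_e:(\bar e,\partial e)\to(G,1)$ which represents $d(e)$.

If $e$ lies in $\T$, then $\bar e$ is a coordinate subtorus.  Let
$r_e:\T\to\bar e$ be the coordinate projection, with the other tori of
the bouquet sent to the base point.  It carries every cell of dimension
at most $k$, other than $e$, into $\partial e$.  Define
$u:\T\cup X^k\to G$ to be $1$ on $X^{k-1}$, to be $u_e$ on each
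$k$-cell $e$ outside $\T$, and to be the pointwise product
\[
u=\prod_{e\subset\T}\,u_e\circ r_e\qquad\text{on }\T,
\]
taken over the finitely many $k$-cells of $\T$ in any fixed order.
These definitions are compatible, and $u$ restricts to $u_e$ on every
$k$-cell $e$.  Thus $[u]=d$, and $c(s\cdot u)=0$ by
\eqref{eq:difference}.  Consequently, $s\cdot u$ extends from
$\T\cup X^k$ to $\T\cup X^{k+1}$.

The new section agrees with $s$ on $X^{k-1}$.  So the sections obtained
by repeating this step eventually agree on each skeleton, and they
define a section over $X$.
\end{proof}

\begin{rem}
The composites $\T\to\bar e\to\bar e/\partial e$ are the maps which
give the classical splitting of $\Sigma\T$ into spheres, on which the
argument in \cite{ACC} is based.  Here they are combined by the product
in $G$, which makes it unnecessary to suspend.
\end{rem}

\begin{thm}\label{thm:spaces}
Let $X$ be a homologically toroidal $CW$-complex, and let $\xi$ be the
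vector bundle given by a representation of $\pi_1X$.  If the
representation is unitary, or if it is orthogonal and
$w_1(\xi)=w_2(\xi)=0$, then $\xi$ is trivial.
\end{thm}

\begin{proof}
Over each torus of $\T$, the bundle $f^*\xi$ comes from a unitary or
orthogonal representation, and in the second case its $w_1$ and $w_2$
vanish by naturality.  It is trivial there by
Lemma~\ref{lem:characters} and Proposition~\ref{prop:torus}.

In the real case, orient $\xi$, as is possible since $w_1(\xi)=0$.  Let
$P$ be the bundle of unitary frames, or of oriented orthonormal frames,
of $\xi$.  Its group $G$ is $U(n)$ or $SO(n)$, so is connected.  The
bundle $f^*P$ has a section over each torus.  After multiplication by
constants in $G$, these sections agree at the base point of $\T$.  Now
apply Lemma~\ref{lem:extension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) and the implication (c)$\Rightarrow$(a) follow from
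Theorem~\ref{thm:spaces} with $X=B\Gamma$.  What remains is standard,
and holds for every group.  The implications
(a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate.  Also
(d)$\Rightarrow$(c), since $w_1$ and $w_2$ vanish for a bundle with a
Spin structure \cite[Theorems II.1.2 and II.1.7]{LM}.

Finally, assume (a).  An orthonormal frame of $\xi_g$ is a map
$F:E\Gamma\to O(n)$ with $F(\gamma x)=g(\gamma)F(x)$.  After
multiplication on the right by a constant, $F$ takes values in $SO(n)$.
Since $E\Gamma$ is simply connected, $F$ lifts to
$\tilde F:E\Gamma\to Spin(n)$.  The element
$\tilde g(\gamma)=\tilde F(\gamma x)\tilde F(x)^{-1}$ lies over
$g(\gamma)$, so by continuity it is independent of $x$.  Hence
$\tilde g$ is a homomorphism which lifts $g$, and (d) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KO}]
Let $g$ and $h$ be orthogonal representations of $\Gamma$.  The bundle
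$\xi_g\oplus\xi_g\cong\xi_g\otimes\C$ is trivial by part (1) of
Theorem~\ref{thm:main}.  So $2[\xi_g]=0$, and every element of
$KO^0_{\rep}(B\Gamma)$ is the class of a single representation.  If
$\xi_g$ and $\xi_h$ have the same $w_1$ and $w_2$, then so do
$\xi_g\oplus\xi_h$ and $\xi_g\oplus\xi_g$.  By part (2), the bundle
$\xi_g\oplus\xi_h$ is then trivial, and $[\xi_h]=-[\xi_g]=[\xi_g]$.
\end{proof}

\section{Final remarks: general linear representations}

The closing section of \cite{ACC} asks about representations which
preserve no inner product, and observes that they need not be sums of
irreducible ones.  For the question of triviality, this causes no
difficulty.

\begin{prop}
Theorem~\ref{thm:spaces} remains true with representations in
$GL(n,\C)$ and $GL(n,\R)$ in place of unitary and orthogonal ones.
\end{prop}

\begin{proof}
The frame bundle $P$ may be formed with any metric on $\xi$, so only
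Lemma~\ref{lem:characters} has to be extended.  A composition series
for a representation of $\Z^m$ filters the associated bundle by
subbundles, and subbundles have complements.  So it is enough to
consider irreducible representations.  Over $\C$, these are the
characters $\gamma\mapsto e^{i\theta\cdot\gamma}$, now with
$\theta\in\C^m$, and the same section trivializes their bundles.  Over
$\R$, an irreducible representation either has dimension one or is the
real plane underlying such a character.
\end{proof}

\end{document}
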